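\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
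\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\title[The distribution of isogeny signatures]{The distribution of signatures among isogenies of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11G05 (primary), 11G18, 14G40 (secondary)}

\begin{document}

\begin{abstract}
An isogeny of prime degree $p$ between elliptic curves over a number field of degree $d$ has a signature in $\{0,4,6,8,12\}^d$. Banwait and Derickx bounded $p$ in terms of $d$ for most signatures, and asked whether these account for most isogenies. We order the isogenies by an Arakelov height and find the distribution for large $d$. The trace of the signature follows an explicit discrete Gaussian law whose width does not grow with $d$, and it determines the signature up to order with probability at least $1-4/p$. The signatures that were bounded unconditionally account for a proportion $O(p^{-1/3})$ of the isogenies. Every possible trace occurs once $p\leq 6d-7$. We also show that signatures can be read off from the regular model of $X_0(p)$, and that they are not parametrised by modular curves.
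\end{abstract}

\maketitle

\section{Introduction}

By Mazur's isogeny theorem \cite{Maz78}, a rational isogeny of prime degree $p$ between elliptic curves over $\Q$ has $p\leq 163$. The strong uniformity question asks for a similar bound for non-CM curves, valid over all number fields of a given degree $d$.

Banwait and Derickx \cite{BD} approach this question through the \textbf{signature} $\eps\in\{0,4,6,8,12\}^d$ of the isogeny, which records the action of inertia at $p$ on the kernel. Write $\Tr\eps$ for the sum of the entries. They bound $p$ in terms of $d$ when $\Tr\eps\not\equiv 0\Mod 6$ and when $\Tr\eps\in\{0,12d\}$. Using the Generalised Riemann Hypothesis they also treat $\Tr\eps\equiv 6\Mod{12}$. As $d\to\infty$, the unconditional cases cover $2/3$ of the $5^d$ tuples, and all the cases together cover $5/6$. They raise the following questions \cite[\S 1 and \S 2.5]{BD}.

\begin{question}\label{q:main}
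\begin{enumerate}
\item \textbf{Distribution.} How often does each signature occur? Does a result covering most signatures also cover most isogenies?
\item \textbf{Geometry.} Is the signature determined by the components to which the corresponding point specialises on a regular model of $X_0(p)$?
\item \textbf{Moduli.} Are the isogenies of a given signature parametrised by a modular curve?
\end{enumerate}
\end{question}

We answer these three questions. Fix a prime $p\geq 5$, and let $g$ be the genus of $X_0(p)$. The first question needs infinitely many points of degree $d$ on $X_0(p)$, which forces $d\gg p$ by theorems of Frey \cite{Fre94} and Abramovich \cite{Abr96}. We work in the range $d\geq 2g+1$, which includes every $d\geq (p+7)/6$.

We order the non-cuspidal closed points $x$ of degree $d$ by the height $H(x)$ of Definition~\ref{def:height}. This height is the analogue of the $L^2$-norm of the minimal polynomial of an algebraic number. If $x$ corresponds to an isogeny $E\to E'$, then
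\[
\log H(x)=\frac{d}{2p+2}\bigl(h(j(E))+h(j(E'))\bigr)+O(d),
\]
where $h$ is the absolute logarithmic Weil height. The \textbf{density} of a set of points of degree $d$ is the limit, as $B\to\infty$, of its proportion among the points with $H(x)\leq B$. Let $P_d(t)$ be the density of the points with $\Tr\eps=t$.

Put $m=\gcd(12,p-1)$. Call an integer $t$ \textbf{allowed} if $m\mid t$, $0\leq t\leq 12d$ and $t\notin\{2,12d-2\}$. For such $t$ there is, up to order, exactly one $d$-tuple of trace $t$ with at most one entry equal to $6$ and at most one entry in $\{4,8\}$. We call it the \textbf{standard signature} $\eps_t$, and write $d_a$ for the number of its entries equal to $a$. Finally set
\begin{equation}\label{eq:Q}
Q(t)=\frac{(t-6d)^2}{24(p-1)}+\frac14\,[4\nmid t]+\frac13\,[3\nmid t],
\qquad
Z=\sum_{t\in m\Z}p^{-Q(t)},
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise. The number $Z$ depends only on $p$ and the parity of $d$. Our main result is the following.

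\begin{theorem}\label{thm:main}
Let $p\geq 5$ be prime and let $d\geq 2g+1$.
\begin{enumerate}[label=(\alph*)]
\item The density $P_d(t)$ exists for every $t$. It is positive if $t$ is allowed, and no other $t$ occurs as a trace.
\item There is a constant $c>0$ such that, for all allowed $t$,
\[
P_d(t)=\frac{p^{-Q(t)}}{Z}\,\bigl(1-p^{-d_0-1}\bigr)\bigl(1-p^{-d_{12}-1}\bigr)\bigl(1+O(e^{-c\sqrt d})\bigr).
\]
Both $c$ and the implied constant are independent of $d$ and $t$.
\item For allowed $t$, the points whose signature is $\eps_t$ up to order have lower density at least $(1-4/p)P_d(t)$.
\end{enumerate}
\end{theorem}

The entries of a signature are therefore far from independent. For a uniformly random tuple, about $3d/5$ entries lie in $\{4,6,8\}$, and the trace fluctuates on the scale $\sqrt d$. For a random isogeny of large prime degree, usually at most two entries lie in $\{4,6,8\}$, and the fluctuations of the trace stay bounded as $d\to\infty$.

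Summing over residue classes gives the share of each case treated in \cite{BD}. Let $\alpha=p^{-1/4}$ if $p\equiv 3\Mod 4$ and $\alpha=0$ otherwise. Let $\beta=p^{-1/3}$ if $p\equiv 2\Mod 3$ and $\beta=0$ otherwise.

\begin{corollary}\label{cor:proportions}
The densities of the points with $\Tr\eps\not\equiv 0\Mod 6$, with $\Tr\eps\equiv 6\Mod{12}$, and with $\Tr\eps\equiv 0\Mod{12}$ are respectively
\[
\frac{2\beta}{1+2\beta},\qquad \frac{\alpha}{(1+\alpha)(1+2\beta)},\qquad \frac{1}{(1+\alpha)(1+2\beta)},
\]
up to an error of at most $5\exp\bigl(-\frac{\pi^2(p-1)}{6\log p}\bigr)+O(e^{-c\sqrt d})$. For fixed $p$, the density of the points with $\Tr\eps\in\{0,12d\}$ has order of magnitude $p^{-3d^2/(2p-2)}$. If we let $d\to\infty$ and then $p\to\infty$, the quantity
\[
\frac{\Tr\eps-6d}{\sqrt{12(p-1)/\log p}}
\]
tends in distribution to a standard normal variable.
\end{corollary}

So the answer to Question~\ref{q:main}(1) is that most signatures do not account for most isogenies. For every $p\geq 11$ and all large $d$, the unconditional cases of \cite{BD} cover fewer than half of the isogenies. As $p$ grows, the share of all their cases together tends to zero. Table~\ref{tab:proportions} shows how slow the decay is.

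\begin{table}[htp]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$p$ & $\Tr\eps\not\equiv 0\ (6)$ & $\Tr\eps\equiv 6\ (12)$ & $\Tr\eps\equiv 0\ (12)$\\
\hline
$11$ & $0.47$ & $0.19$ & $0.34$\\
$17$ & $0.44$ & $0$ & $0.56$\\
$19$ & $0$ & $0.32$ & $0.68$\\
$23$ & $0.41$ & $0.18$ & $0.40$\\
$37$ & $0$ & $0$ & $1$\\
$47$ & $0.36$ & $0.18$ & $0.47$\\
$1019$ & $0.17$ & $0.13$ & $0.71$\\
\hline
all tuples & $2/3$ & $1/6$ & $1/6$\\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{The main terms in Corollary~\ref{cor:proportions}, to two decimal places. The last row gives the limiting proportions among all $5^d$ tuples, from \cite{BD}.}
\label{tab:proportions}
\end{table}

Part (a) of Theorem~\ref{thm:main} limits how good a uniform bound can be, whichever trace one considers.

\begin{corollary}\label{cor:lower}
Let $5\leq p\leq 6d-7$ and let $t$ be allowed. Then infinitely many $j$-invariants belong to non-CM elliptic curves over fields of degree $d$ with a rational $p$-isogeny of signature $\eps_t$, up to order. Consequently, if $t$ is the trace of any $d$-tuple, then every bound for the isogeny primes of trace $t$ in degree $d$ is at least $(6-o(1))d$ as $d\to\infty$.
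\end{corollary}

The proof of Theorem~\ref{thm:main} starts from a positive answer to Question~\ref{q:main}(2), in the form predicted in \cite[\S 2.5]{BD}. For a supersingular point in characteristic $p$, put $w=3$ if $j=0$, $w=2$ if $j=1728$, and $w=1$ otherwise. Over a $p$-adic field of ramification index $e$, resolving the Deligne--Rapoport model replaces this point by a chain of $we-1$ projective lines.

\begin{theorem}\label{thm:geometry}
Let $K/\Q_p$ be finite, and let $x\in X_0(p)(K)$ come from an isogeny with potentially supersingular reduction. Suppose that $x$ specialises to the $i$-th line of its chain, counted from the component on which the kernel is \'etale. Then the isogeny character $\lambda$ satisfies $\lambda^{12}=\theta_K^{12i/w}$ on inertia, where $\theta_K$ is the fundamental character of order $p-1$.
\end{theorem}

Question~\ref{q:main}(3) has a negative answer, as Banwait and Derickx expected.

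\begin{corollary}\label{cor:no_curve}
Let $d\geq 2g+1$ and let $t$ be allowed. There is no finite morphism $Y\to X_0(p)$ of smooth projective curves over $\Q$, with $Y$ possibly disconnected, such that a non-cuspidal point $x$ of degree $d$ lifts to $Y(\Q(x))$ precisely when its signature is $\eps_t$ up to order.
\end{corollary}

\begin{remark}
These results fall short of the central problem in two ways.
\begin{enumerate}
\item We prove no new upper bound for isogeny primes, and we do not determine their true rate of growth in $d$. Our results concern the range in which isogenies are plentiful.
\item The height $H$ uses an $L^2$-norm at the archimedean place, taken with respect to an arbitrary smooth volume form. The limit law does not depend on that form. We have not proved Theorem~\ref{thm:main}(b) for the Weil height itself, which uses a Mahler measure there.
\end{enumerate}
\end{remark}

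\subsection*{Relation to other work}

Turcas \cite{Tur26} has deduced strong uniformity from the Bombieri--Lang conjecture, for which a proof is claimed in \cite{OAI26}. He also reports \cite[\S 1.4]{Tur26} that Alp\"oge has announced a bound of the form $p\leq Cd^4$. We use none of these results. Corollary~\ref{cor:lower} shows that no restriction on the trace can bring the exponent of $d$ below $1$.

The five possible entries of a signature go back to Serre \cite{Ser72} and Mazur \cite{Maz78}. The special fibre is described by Deligne and Rapoport \cite{DR73} and in the appendix by Mazur and Rapoport to \cite{Maz77}. Theorem~\ref{thm:geometry} follows quickly from this description and the classification of Tate and Oort \cite{TO70}, and we claim little originality for it. The invariant that appears is the degree of a finite flat group scheme in the sense of Fargues \cite{Far10}.

Counting points of fixed degree by counting vectors in lattices is the method of Schanuel \cite{Sch79} and of Masser and Vaaler \cite{MV08}. The use of arithmetic Riemann--Roch to measure lattices of sections is due to Faltings \cite{Fal84}, and Charles \cite{Cha21} studies the divisors of random small sections. Asymptotics of analytic torsion were found by Bismut and Vasserot \cite{BV89} and by Finski \cite{Fin18}. We need an estimate that is uniform over flat twists, and we prove it directly.

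\subsection*{Plan of the paper}

Section~\ref{sec:background} fixes notation and states the results that we quote. In Section~\ref{sec:intersection} we express the trace of a signature as an intersection number, and prove Theorem~\ref{thm:geometry}. In Section~\ref{sec:lattices} we sort the points of degree $d$ into lattices on which the trace is constant. In Section~\ref{sec:covolumes} we compute the covolumes of these lattices; the function $Q$ appears there as the self-intersection of a vertical divisor. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proofs}.

\section{Background}\label{sec:background}

Throughout, $p\geq 5$ is prime, $X=X_0(p)$, and $J$ is the Jacobian of $X$.

\subsection{Signatures}\label{sec:signatures}

A non-cuspidal closed point $x$ of $X$, with residue field $k$, comes from an elliptic curve $E/k$ with a $k$-rational subgroup $W$ of order $p$. The Galois action on $W$ is the isogeny character $\lambda$, and $\lambda^{12}$ depends only on $x$.

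For a finite extension $K/\Q_p$ with uniformiser $\varpi$, the fundamental character $\theta_K$ sends an element $\sigma$ of the inertia group $I_K$ to the class of $\sigma(\varpi^{1/(p-1)})/\varpi^{1/(p-1)}$ in $\F_p^\times$. If $K$ has ramification index $e$, then the mod $p$ cyclotomic character equals $\theta_K^e$ on $I_K$ \cite[\S 1]{Ser72}.

Let $\fp\mid p$ be a prime of $k$, with ramification index $e_\fp$ and residue degree $f_\fp$. There is an integer $a_\fp\equiv 0,4,6$ or $8\Mod{12}$, with $0\leq a_\fp\leq 12e_\fp$, such that $\lambda^{12}=\theta_{k_\fp}^{a_\fp}$ on inertia. Following \cite[\S 2.5]{BD}, write $a_\fp$ as a sum of $e_\fp$ elements of $\{0,4,6,8,12\}$, at most one of which lies in $\{4,6,8\}$, and repeat each term $f_\fp$ times. The signature $\eps$ is the concatenation of these lists over all $\fp\mid p$. Thus
\[
\Tr\eps=\sum_{\fp\mid p}f_\fp a_\fp .
\]
The character determines $a_\fp$ only modulo $p-1$, so there may be a choice when $12e_\fp\geq p-1$. We always make the canonical choice given by Proposition~\ref{prop:local}.

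\subsection{The regular model}\label{sec:model}

We use the following facts from \cite[VI.6]{DR73}. The Deligne--Rapoport model of $X$ over $\Z$ is smooth away from the supersingular points in characteristic $p$. Its fibre at $p$ is reduced and consists of two copies of $\PP^1_{\F_p}$, which cross at the $g+1$ geometric supersingular points. We write $C_0$ for the component through the cusp $0$, on which $W$ is generically \'etale. We write $C_{12}$ for the component through the cusp $\infty$.

At a supersingular point the completed strict local ring is
\begin{equation}\label{eq:node}
\widehat{\Z}_p^{\mathrm{ur}}[[y,z]]/(yz-p^w),
\end{equation}
where we label the coordinates so that $y$ vanishes on $C_{12}$.

Let $\cX$ be the minimal resolution of this model. If $p\equiv 3\Mod 4$, the point $j=1728$ is replaced by one line, which we call $C_6$. If $p\equiv 2\Mod 3$, the point $j=0$ is replaced by a chain of two lines $C_4$ and $C_8$, with $C_4$ meeting $C_0$ and $C_8$ meeting $C_{12}$. These \textbf{exceptional} curves are defined over $\F_p$ and have self-intersection $-2$. Sums over the components $C_a$ run over those that exist, and for all of these $m\mid a$. The relative dualising sheaf $\omega$ has degree $g-1$ on $C_0$ and on $C_{12}$, and degree $0$ on the exceptional curves.

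We write $\overline D$ for the closure in $\cX$ of a divisor $D$ on $X$. Intersection numbers with divisors supported above $p$ are degrees over $\F_p$, and are written with a dot. Put
\[
\Psi_6=\tfrac12C_6,\qquad \Psi_4=\tfrac23C_4+\tfrac13C_8,\qquad \Psi_8=\tfrac13C_4+\tfrac23C_8 .
\]
For $a,b\in\{4,6,8\}$ we then have
\begin{equation}\label{eq:psi}
\Psi_a\cdot C_b=-[a=b],\qquad \Psi_a\cdot C_{12}=\frac a{12},\qquad \Psi_6^2=-\frac12,\qquad \Psi_4^2=\Psi_8^2=-\frac23 .
\end{equation}

\subsection{Arakelov theory and the height}

Fix a smooth positive volume form $\mu$ on $X(\CC)$, of total mass $1$ and invariant under complex conjugation. All constants may depend on $p$ and $\mu$.

A Hermitian metric on a line bundle of degree $d$ is \textbf{admissible} if its curvature form is $d\cdot\mu$. Such a metric exists and is unique up to scaling. We write $\|s\|$ for the $L^2(\mu)$-norm of a section, and $(\ ,\ )$ for the Arakelov pairing of admissibly metrised line bundles on $\cX$. For a divisor $V$ supported above $p$ we have $(\cL,V)=(\cL\cdot V)\log p$. We fix an admissible metric on $\omega$.

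For a divisor $D$ on $X$, we give $\cO(\overline D)$ the admissible metric for which the canonical section satisfies $\int\log|1_D|\,\mu=0$. Put $\cM=\frac12\bigl(\cO(\overline 0)+\cO(\overline\infty)\bigr)$.

\begin{definition}\label{def:height}
The height of an effective divisor $D$ on $X$, defined over $\Q$, is given by
\[
\log H(D)=\bigl(\cO(\overline D),\cM\bigr)+\log\|1_D\| .
\]
\end{definition}

The first term is the sum, over the geometric points of $D$, of a Weil height for the divisor $\frac12((0)+(\infty))$. The second term is nonnegative by Jensen's inequality. It is $O(\deg D)$, because $\log|1_x|$ is bounded above uniformly in $x\in X(\CC)$. The polar divisors of $j(E)$ and $j(E')$ add up to $(p+1)((0)+(\infty))$, and this gives the comparison stated in the introduction.

We quote two theorems. For an admissibly metrised line bundle $\cL$, let $\Box_\cL=\bar\partial\bar\partial^*$ be the Laplacian on $\cL$-valued $(0,1)$-forms on $X(\CC)$, for the conformal metric with area form $\mu$. It does not change when the metric on $\cL$ is scaled.

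\begin{theorem}[Arithmetic Riemann--Roch \cite{Del87,GS92}]\label{thm:RR}
Let $\cL$ be an admissibly metrised line bundle on $\cX$ of degree $d$, with $H^1(\cX,\cL)=0$. Then the covolume of $H^0(\cX,\cL)$ for the $L^2$-norm satisfies
\[
-\log\covol H^0(\cX,\cL)=\tfrac12(\cL,\cL-\omega)-\tfrac12\log\det\Box_\cL+c_d ,
\]
where the determinant is zeta-regularised and $c_d$ depends on $\cL$ only through $d$.
\end{theorem}

In the cited statements, $\omega$ carries the metric induced by $\mu$. Passing to an admissible metric changes $(\cL,\omega)$ by a fixed multiple of $d$, which we have absorbed into $c_d$.

\begin{theorem}[Faltings \cite{Fal84}, Hriljac \cite{Hri85}]\label{thm:hodge}
Let $\cN$ be an admissibly metrised $\Q$-line bundle on $\cX$ that has degree $0$ on every component of every fibre. Then $(\cN,\cN)=-2\hat h(\cN_\Q)$, where $\hat h$ is the N\'eron--Tate height on $J(\Q)\otimes\Q$ for the theta divisor.
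\end{theorem}

\section{Signatures as intersection numbers}\label{sec:intersection}

Let $\phi\colon E\to E'$ be an isogeny with kernel $W$, and let $\xi'$ be a nonzero invariant differential on $E'$. The ratio of discriminants
\[
u(E,W)=\frac{\Delta(E',\xi')}{\Delta(E,\phi^*\xi')}
\]
does not depend on $\xi'$. As a function on $X$ it is the modular unit $p^{12}\Delta(p\tau)/\Delta(\tau)$. Define the vertical divisor
\[
A=\sum_a a\,C_a .
\]

\begin{lemma}\label{lem:divu}
On $\cX$ we have $\dv u=(p-1)(\overline\infty-\overline 0)+A$. In particular
\begin{equation}\label{eq:A}
A\cdot C_0=p-1,\qquad A\cdot C_{12}=-(p-1),\qquad A^2=-12(p-1),
\end{equation}
and $A$ has degree $0$ on each exceptional curve.
\end{lemma}

\begin{proof}
The $q$-expansion of $u$ lies in $p^{12}q^{p-1}(1+q\Z[[q]])$, and the Atkin--Lehner involution sends $u$ to $p^{12}/u$. This gives the horizontal part of the divisor. It also shows that $u$ has order $12$ along $C_{12}$, order $0$ along $C_0$, and order $0$ along the fibres away from $p$.

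In the normal ring \eqref{eq:node} the divisor of $y$ is $wC_{12}$, so
\begin{equation}\label{eq:uy}
u=y^{12/w}\cdot(\text{unit}).
\end{equation}
The function $y$ has order $i$ along the $i$-th exceptional curve counted from $C_0$. This gives the remaining coefficients. The intersection numbers follow because $\dv u$ has degree $0$ on every component.
\end{proof}

Let $K/\Q_p$ be finite with ramification index $e$ and normalised valuation $v_K$. A point $x\in X(K)$ extends to a morphism $\Spec\cO_K\to\cX$. Let $a(x)$ be the length of the pullback of $A$. Since $0\leq A\leq 12\cX_{\F_p}$, we have $0\leq a(x)\leq 12e$. The point meets at most one exceptional chain, so $a(x)$ is divisible by $4$ or by $6$. If it meets no exceptional curve, then $a(x)$ is divisible by $12$.

\begin{proposition}\label{prop:local}
If $x\in X(K)$ is not a cusp, then $\lambda^{12}=\theta_K^{a(x)}$ on $I_K$.
\end{proposition}

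\begin{proof}
Suppose first that $E$ has potentially multiplicative reduction, so that $E$ is a quadratic twist of a Tate curve. If $x$ reduces to $\infty$, then $W$ is a quadratic twist of $\mu_p$, and $a(x)=12e$. If $x$ reduces to $0$, then $W$ is a quadratic twist of $\Z/p\Z$, and $a(x)=0$. The claim holds in both cases.

Otherwise $x$ does not meet the cusps, so $a(x)=v_K(u(x))$ by Lemma~\ref{lem:divu}. As $p\geq5$, the curves $E$ and $E'$ have good reduction over $K'=K(\varpi^{1/12})$. Choose N\'eron differentials $\xi,\xi'$ over $K'$, and write $\phi^*\xi'=b\,\xi$. The discriminant has weight $12$, so $u(x)$ is $b^{12}$ times a unit. Hence $a(x)=v_{K'}(b)$.

By \cite{TO70}, the kernel of $\phi$ over $\cO_{K'}$ has the form $\Spec\cO_{K'}[T]/(T^p-b'T)$, where $\F_p^\times$ acts on $T$ by the Teichm\"uller character. So $I_{K'}$ acts on its points through $\theta_{K'}^{v_{K'}(b')}$. Its cotangent space at the identity is $\cO_{K'}/(b')$, and is also the cokernel $\cO_{K'}/(b)$ of $\phi^*$. Therefore $\lambda=\theta_{K'}^{a(x)}$ on $I_{K'}$.

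Now let $\sigma\in I_K$, and suppose that it multiplies $\varpi^{1/(12(p-1))}$ by the root of unity $\zeta$. Then $\sigma^{12}\in I_{K'}$, and both $\theta_{K'}(\sigma^{12})$ and $\theta_K(\sigma)$ equal the class of $\zeta^{12}$. Thus $\lambda(\sigma)^{12}=\lambda(\sigma^{12})=\theta_K(\sigma)^{a(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
Over $\cO_K$ the equation in \eqref{eq:node} becomes $yz=\varpi^{we}$, up to a unit. A section specialises to the $i$-th line of the resolution exactly when $v_K(y)=i$. By \eqref{eq:uy} we then have $a(x)=12i/w$, and Proposition~\ref{prop:local} applies.
\end{proof}

From now on we take $a_\fp=a(x)$, computed over $k_\fp$. For a line bundle $\cL$ on $\cX$, define its \textbf{trace} to be $t(\cL)=\cL\cdot A$. Summing over the primes $\fp\mid p$, we obtain for every non-cuspidal closed point $x$ the formula
\begin{equation}\label{eq:trace}
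\Tr\eps=t\bigl(\cO(\overline x)\bigr).
\end{equation}

\section{Lattices of sections}\label{sec:lattices}

\subsection{Reduced line bundles}

Twisting a line bundle by exceptional curves does not change its trace. We use such twists to put line bundles in a normal form.

\begin{definition}
A line bundle on $\cX$ is \textbf{reduced} if its degree on each exceptional curve is nonnegative, and its total degree on each exceptional chain is at most $1$. We write $\cR_d(t)$ for the set of isomorphism classes of reduced line bundles of degree $d$ and trace $t$, and $\cR_d$ for the union of the $\cR_d(t)$ with $0\leq t\leq 12d$.
\end{definition}

The intersection matrix of a chain of $w-1$ exceptional curves has cokernel $\Z/w\Z$. The zero vector and the $w-1$ unit vectors represent its classes. So every line bundle becomes reduced after twisting by a unique divisor supported on the exceptional curves.

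Let $\cL\in\cR_d(t)$, and put $d_a=\cL\cdot C_a$, with $d_a=0$ if $C_a$ does not exist. We have
\[
\sum_a d_a=d,\qquad \sum_a a\,d_a=t,\qquad d_6\leq 1,\qquad d_4+d_8\leq 1 .
\]
Reducing the second equation modulo $4$ and modulo $3$ shows that $d$ and $t$ determine all the $d_a$, and that
\begin{equation}\label{eq:brackets}
d_6=[4\nmid t],\qquad d_4+d_8=[3\nmid t].
\end{equation}
If $t\geq0$, then $d_{12}\geq 0$, except that $d_{12}=-1$ when $t=2$. Symmetrically, if $t\leq 12d$, then $d_0\geq0$, except that $d_0=-1$ when $t=12d-2$. For allowed $t$, the $d_a$ are therefore the multiplicities in the standard signature $\eps_t$, in agreement with the notation of the introduction.

We give each reduced $\cL$ the admissible metric with $(\cL,\cM)=0$. Then $\Lambda_\cL=H^0(\cX,\cL)$ is a Euclidean lattice. Call $s\in\Lambda_\cL$ \textbf{clean} if $s\neq0$ and every vertical component of $\dv s$ is exceptional.

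\begin{lemma}\label{lem:bijection}
Taking the divisor of $s$ on the generic fibre gives a bijection from the pairs $(\cL,\pm s)$, with $\cL\in\cR_d$ and $s\in\Lambda_\cL$ clean, to the effective divisors $D$ of degree $d$ on $X$. Under this bijection,
\[
t(\cL)=t(\cO(\overline D))\qquad\text{and}\qquad \|s\|=H(D).
\]
For an arbitrary nonzero $s\in\Lambda_\cL$ with divisor $D$ on $X$, we have $\|s\|\geq H(D)$.
\end{lemma}

\begin{proof}
Given $D$, let $V=\sum_{a\in\{4,6,8\}}v_aC_a$ be the unique divisor for which $\cL=\cO(\overline D+V)$ is reduced. By \eqref{eq:psi},
\[
v_a=\overline D\cdot\Psi_a-\cL\cdot\Psi_a\geq-\tfrac23 .
\]
The $v_a$ are integers, so $V$ is effective. The canonical section of $\cL$ is thus regular and clean. Its divisor determines it up to sign. Moreover $t(\cL)=\overline D\cdot A$ lies between $0$ and $12d$. This gives the bijection.

Now let $s$ be any nonzero section, with $\dv s=\overline D+V$ and $V$ vertical. Then $|s|=e^{b}\,|1_D|$ for a constant $b$, and
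\[
0=(\cL,\cM)=(\cO(\overline D),\cM)+(V,\cM)-b .
\]
Hence $\log\|s\|=\log H(D)+(V,\cM)$. The last term is nonnegative. It vanishes if $s$ is clean, because the cusps do not meet the exceptional curves.
\end{proof}

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}

For the rest of the paper let $d\geq 2g+1$, and put $n=d+1-g\geq2$.

\begin{lemma}\label{lem:modp}
Let $\cL\in\cR_d(t)$ with $0\leq t\leq 12d$.
\begin{enumerate}[label=(\roman*)]
\item We have $H^1(\cX,\cL)=0$, and $\Lambda_\cL/p\Lambda_\cL=H^0(\cX_{\F_p},\cL)$ has dimension $n$.
\item Let $S_\cL\subset\Lambda_\cL/p\Lambda_\cL$ be the set of sections that vanish identically on neither $C_0$ nor $C_{12}$. Then $|S_\cL|=\rho(t)\,p^n$, where
\[
\rho(t)=1-p^{-\min(n,\,d_0+1)}-p^{-\min(n,\,d_{12}+1)}+p^{-n}.
\]
\item Suppose that $t$ is allowed. There is a subset $S'_\cL=-S'_\cL$ of $S_\cL$, with $|S'_\cL|\geq(1-4/p)|S_\cL|$, that has the following property. If a non-cuspidal closed point corresponds to a clean section reducing into $S'_\cL$, then its signature is $\eps_t$ up to order.
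\end{enumerate}
\end{lemma}

\begin{proof}
We may compute dimensions over $\overline\F_p$. Call the two points where an exceptional chain meets $C_0$ and $C_{12}$ its \emph{ends}. On a chain of total degree $0$, a section is determined by its value at either end. On a chain of total degree $1$, a section is determined by its values at both ends, and these values are arbitrary.

Let $r=d_4+d_6+d_8\leq2$ be the number of chains of degree $1$. A section on the whole fibre is then the same as a pair
\[
(s_0,s_{12})\in H^0(\PP^1,\cO(d_0))\oplus H^0(\PP^1,\cO(d_{12}))
\]
whose values match at the other $g+1-r$ supersingular points.

The two main components play symmetric roles, so assume that $d_0\geq d_{12}$. Then $d_0\geq(d-2)/2$, and so $d_0\geq g$. The values of $s_0$ at the $g+1$ supersingular points can therefore be prescribed freely. In particular the matching conditions are independent. Since $d_{12}\geq-1$, the space of sections has dimension
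\[
(d_0+1)+(d_{12}+1)-(g+1-r)=n .
\]
This is the Euler characteristic, so $H^1$ vanishes on the fibre at $p$. It vanishes on the other fibres because $d>2g-2$. Part (i) follows by cohomology and base change.

The sections with $s_{12}=0$ form a space of dimension
\[
\max(0,\,d_0+r-g)=\max(0,\,n-1-d_{12}),
\]
and similarly for those with $s_0=0$. These two subspaces meet only in zero. This gives (ii).

For (iii), let $S'_\cL$ consist of the elements of $S_\cL$ that are nonzero at all ends of exceptional chains. If there is no chain, then $S'_\cL=S_\cL$. Otherwise $S'_\cL$ is the complement of the kernels of at most four evaluation maps. Each of these maps is nonzero. Indeed, $d_{12}\geq0$, every $s_{12}$ extends to the whole fibre, and the value of $s_0$ at the end of a chain of degree $1$ is unconstrained. So $|S'_\cL|\geq(1-4/p)p^n$.

A section in $S'_\cL$ has no zero on a chain of degree $0$. On a chain of degree $1$ it has a single simple zero. This zero is a smooth $\F_p$-point of the fibre, and lies on the component $C_a$ with $d_a=1$. It gives one prime $\fp$, with $e_\fp=f_\fp=1$ and $a_\fp=a$. All other primes above $p$ have $12\mid a_\fp$. The signature therefore has at most one entry $6$ and at most one entry in $\{4,8\}$. Its trace is $t$ by \eqref{eq:trace}, so it is $\eps_t$ up to order.
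\end{proof}

\subsection{Counting}

Let $\kappa_n$ be half the volume of the unit ball in $\mathbb{R}^n$, multiplied by the product of $1-\ell^{-n}$ over all primes $\ell\neq p$.

\begin{proposition}\label{prop:count}
For each $\cL\in\cR_d$ choose a subset $T_\cL=-T_\cL$ of $S_\cL$. Let $N(B)$ be the number of non-cuspidal closed points $x$ of degree $d$, with $H(x)\leq B$, whose pair $(\cL,\pm s)$ has $s\bmod p\in T_\cL$. Then
\[
\lim_{B\to\infty}\frac{N(B)}{B^n}=\kappa_n\sum_{\cL\in\cR_d}\frac{|T_\cL|}{p^n\covol\Lambda_\cL},
\]
and the sum converges.
\end{proposition}

\begin{proof}
We first count all effective divisors with the stated property. A section is clean exactly when it reduces into $S_\cL$ and is divisible by no prime $\ell\neq p$. For a single $\cL$, Lemma~\ref{lem:bijection} and the usual count of primitive lattice vectors in a ball give the corresponding term of the sum.

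We must justify summing over $\cL$. Let $P_\cL\in J(\Q)$ be the class of $\cL_\Q(-d\infty)$. Two reduced line bundles with the same generic fibre differ by a multiple of $C_0$ and an exceptional divisor. By \eqref{eq:A}, they are isomorphic if their traces agree. So $\cL$ is determined by $P_\cL$ and $t(\cL)$.

On $X$, the function $\hat h(x-\infty)$ is at most a constant times any Weil height of positive degree, plus a constant. Since $\hat h$ is a positive semidefinite quadratic form, it follows that
\[
\log H(D)\geq c_1\hat h(D-d\infty)-c_2
\]
for all effective $D$ of degree $d$, where $c_1>0$ and $c_2$ depend on $d$. By Lemma~\ref{lem:bijection}, the length $\lambda_1$ of a shortest nonzero vector of $\Lambda_\cL$ is at least $\exp(c_1\hat h(P_\cL)-c_2)$. A packing argument shows that $\Lambda_\cL$ has at most $(3B/\lambda_1)^n$ nonzero vectors of length at most $B$. By the Mordell--Weil theorem, $\sum_\cL\lambda_1^{-n}$ converges. Dominated convergence now gives the stated limit for effective divisors.

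It remains to discard the divisors $D_1+D_2$ with $D_1,D_2$ effective and nonzero; here we may assume $d\geq 2$. Line bundles of degree $d-1\geq 2g$ have $n-1$ independent sections. So the argument just given shows that $O(B^{n-1})$ effective divisors of degree $d-1$ have height at most $B$. Adding multiples of a cusp gives the same bound in every smaller degree. The function $\log H$ is bounded below and additive up to $O(d)$. Splitting the range of $H(D_1)$ dyadically, we find that there are $O(B^{n-1}\log B)$ such sums of height at most $B$. This is $o(B^n)$.
\end{proof}

\section{Covolumes}\label{sec:covolumes}

For $\cL\in\cR_d$ define the admissibly metrised $\Q$-line bundle
\[
\cN_\cL=\cL-\tfrac12\omega-n\cM .
\]
Its generic fibre has degree $0$. We write $\hat h(\cN_\cL)$ for the N\'eron--Tate height of that generic fibre.

\begin{proposition}\label{prop:covolume}
There is a constant $K_d>0$ such that, for all $0\leq t\leq 12d$ and all $\cL\in\cR_d(t)$,
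\[
\frac1{\covol\Lambda_\cL}=K_d\;p^{-Q(t)}\,e^{-\hat h(\cN_\cL)}\,(\det\Box_\cL)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Write $\cN=\cN_\cL$. Since $(\cL,\cM)=0$, the difference $(\cN,\cN)-(\cL,\cL-\omega)$ depends only on $d$. By Lemma~\ref{lem:modp}(i) and Theorem~\ref{thm:RR}, it is enough to show that
\begin{equation}\label{eq:NN}
\tfrac12(\cN,\cN)=-\hat h(\cN)-Q(t)\log p .
\end{equation}

The degree of $\cN$ is $d_a$ on each exceptional curve $C_a$. On $C_{12}$ it is
\[
d_{12}-\frac{g-1}2-\frac n2=d_{12}-\frac d2 .
\]
Consider the vertical $\Q$-divisor
\[
\Phi=-\frac{t-6d}{12(p-1)}\,A-\sum_{a\in\{4,6,8\}}d_a\Psi_a .
\]
By \eqref{eq:psi} and Lemma~\ref{lem:divu}, it has degree $d_a$ on each exceptional curve $C_a$, and
\[
\Phi\cdot C_{12}=\frac{t-6d}{12}-\sum_{a\in\{4,6,8\}}\frac{a\,d_a}{12}=d_{12}-\frac d2 .
\]
Both $\cN$ and $\Phi$ have total degree $0$ on the fibre, so their degrees agree on $C_0$ too. Theorem~\ref{thm:hodge} therefore applies to $\cN-\Phi$, which is orthogonal to $\Phi$. This gives
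\[
(\cN,\cN)=-2\hat h(\cN)+\Phi^2\log p .
\]
The nonzero terms in the definition of $\Phi$ are mutually orthogonal. Using \eqref{eq:psi}, \eqref{eq:A} and \eqref{eq:brackets}, we obtain
\[
\Phi^2=-\frac{(t-6d)^2}{12(p-1)}-\frac12d_6-\frac23(d_4+d_8)=-2Q(t).
\]
This proves \eqref{eq:NN}.
\end{proof}

The next two lemmas show that the other factors in Proposition~\ref{prop:covolume} do not affect the limit law. The first lemma is the reason why we need to know nothing about the rank or the regulator of $J(\Q)$.

\begin{lemma}\label{lem:MW}
The set $\cR_d(t)$ is nonempty if and only if $m\mid t$. For such $t$, the sum
\[
\Theta=\sum_{\cL\in\cR_d(t)}e^{-\hat h(\cN_\cL)}
\]
is finite and independent of $t$.
\end{lemma}

\begin{proof}
All coefficients of $A$ are multiples of $m$, so every trace is too. The bundle $\cO(d\cdot\overline 0)$ lies in $\cR_d(0)$. If $m\mid t$, write $t=12i+(p-1)i'$ with $i,i'\in\Z$. By \eqref{eq:A}, the divisor $i(\overline\infty-\overline 0)+i'C_0$ has trace $t$. Twisting by it, and then passing to the reduced form, is a bijection $\cR_d(0)\to\cR_d(t)$. This bijection changes the generic fibre by a multiple of $(\infty)-(0)$, which is torsion by Lemma~\ref{lem:divu}. So it preserves $\hat h(\cN_\cL)$.

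An element of $\cR_d(t)$ is determined by its generic fibre, so the sum converges by the Mordell--Weil theorem.
\end{proof}

\begin{lemma}\label{lem:torsion}
There is a constant $c>0$ such that, for all sufficiently large $d$ and any two admissibly metrised line bundles $L,L'$ of degree $d$ on $X(\CC)$,
\[
\log\det\Box_{L'}-\log\det\Box_L=O(e^{-c\sqrt d}).
\]
The implied constant is independent of $d$, $L$ and $L'$.
\end{lemma}

\begin{proof}
There is nothing to prove if $g=0$. Otherwise write $X(\CC)=\Gamma\backslash\widetilde X$, with $\widetilde X$ the universal cover, and let $\mathcal F$ be a relatively compact fundamental domain. The bundles have the same curvature. So, up to scaling the metric, $L'$ is the twist of $L$ by a unitary character $\chi$ of $\Gamma$.

Let $\mathcal K$ be the Gaussian curvature of $X(\CC)$. On $L$-valued $(0,1)$-forms, the Weitzenb\"ock formula reads
\[
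2\Box_L=\nabla^*\nabla+2\pi d+\mathcal K .
\]
Take $d$ so large that $2\pi d+\mathcal K\geq d$ everywhere. On $\widetilde X$, let $k_s$ be the kernel of $e^{-2s\Box_L}$, and let $k_s^0$ be the scalar heat kernel. Kato's inequality \cite{HSU77} gives the pointwise bound $|k_s|\leq e^{-sd}k^0_s$.

The heat kernels on $X(\CC)$ are obtained by summing $k_s$ over $\Gamma$, with the weight $\chi(\gamma)$ in the case of $L'$. The terms with $\gamma=1$ are the same for both bundles. Hence
\[
\bigl|\Tr e^{-2s\Box_{L'}}-\Tr e^{-2s\Box_L}\bigr|\leq 2e^{-sd}\vartheta(s),
\qquad
\vartheta(s)=\sum_{\gamma\neq1}\int_{\mathcal F}k_s^0(z,\gamma z)\,\mu(z).
\]

For $s\geq1$, the function $\vartheta(s)$ is at most the scalar heat trace of $X(\CC)$, and so is bounded. For $s\leq 1$ we use the Gaussian upper bound for $k_s^0$ \cite{CLY81}. The distance from $z$ to $\gamma z$ has a positive lower bound for $\gamma\neq1$, and orbits grow at most exponentially. It follows that $\vartheta(s)=O(e^{-b/s})$ for some $b>0$, and this bound then holds for all $s>0$.

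The difference of the heat traces thus decays rapidly at both $0$ and $\infty$. Taking its Mellin transform, we obtain
\[
\bigl|\log\det\Box_{L'}-\log\det\Box_L\bigr|
=\left|\int_0^\infty\bigl(\Tr e^{-2s\Box_{L'}}-\Tr e^{-2s\Box_L}\bigr)\frac{ds}s\right|
\ll\int_0^\infty e^{-sd-b/s}\,\frac{ds}s .
\]
Since $sd+b/s\geq\sqrt{bd}+\frac12(s+b/s)$, the last integral is $O(e^{-\sqrt{bd}})$.
\end{proof}

\section{Proof of the main theorem and its corollaries}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:trace}, every trace is a multiple of $m$ lying between $0$ and $12d$. No $d$-tuple has trace $2$ or $12d-2$. So only allowed $t$ occur.

Fix an allowed $t$. Apply Proposition~\ref{prop:count} with $T_\cL=S_\cL$ for $\cL\in\cR_d(t)$, and $T_\cL=\emptyset$ otherwise. By \eqref{eq:trace} and Lemma~\ref{lem:bijection}, this counts the points with $\Tr\eps=t$. By Lemma~\ref{lem:modp}(ii), Proposition~\ref{prop:covolume} and Lemma~\ref{lem:MW}, their number is asymptotic to
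\[
K'_d\,\rho(t)\,\Omega(t)\,p^{-Q(t)}B^n .
\]
Here $K'_d>0$ is independent of $t$, and, for one fixed $\cL_0\in\cR_d$,
\[
\Omega(t)=\frac1\Theta\sum_{\cL\in\cR_d(t)}e^{-\hat h(\cN_\cL)}\left(\frac{\det\Box_{\cL_0}}{\det\Box_\cL}\right)^{1/2}.
\]
Therefore the density exists, and
\begin{equation}\label{eq:exact}
P_d(t)=\frac{\rho(t)\,\Omega(t)\,p^{-Q(t)}}{\sum_{t'\text{ allowed}}\rho(t')\,\Omega(t')\,p^{-Q(t')}} .
\end{equation}
We have $\Omega(t)>0$, and $\rho(t)\geq1-2/p$ because $d_0,d_{12}\geq0$. This proves (a).

For (b) we may assume that $d$ is large. Lemma~\ref{lem:torsion} gives $\Omega(t)=1+O(e^{-c\sqrt d})$, uniformly in $t$. Since $d_0+d_{12}\geq d-2$, we also have
\[
\rho(t)=\bigl(1-p^{-d_0-1}\bigr)\bigl(1-p^{-d_{12}-1}\bigr)\bigl(1+O(p^{-d})\bigr).
\]
If $|t-6d|\leq d$, then $d_0,d_{12}\geq 5d/12-2$, so $\rho(t)=1+O(p^{-d/3})$. The sum of $p^{-Q(t)}$ over $|t-6d|>d$ is $O(e^{-c'd^2})$ for some $c'>0$. So the denominator of \eqref{eq:exact} is $Z(1+O(e^{-c\sqrt d}))$, and (b) follows.

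For (c), repeat the count with $T_\cL=S'_\cL$ for $\cL\in\cR_d(t)$, and use Lemma~\ref{lem:modp}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proportions}]
By the estimates just made, $P_d$ differs by $O(e^{-c\sqrt d})$ in total variation from the probability measure $p^{-Q(t)}/Z$ on $m\Z$. Put
\[
\sigma^2=\frac{12(p-1)}{\log p},\qquad \delta=\exp\Bigl(-\frac{\pi^2(p-1)}{6\log p}\Bigr).
\]
We have $\delta<0.02$ for $p\geq5$. For each residue $r$, Poisson summation gives
\[
\sum_{t\equiv r\,(12)}e^{-(t-6d)^2/(2\sigma^2)}=\frac{\sigma\sqrt{2\pi}}{12}\,(1+\eta_r),
\qquad
|\eta_r|\leq 2\sum_{i\geq1}\delta^{i^2}\leq\frac{2\delta}{1-\delta}.
\]
The remaining factor of $p^{-Q(t)}$ depends only on $t\bmod 12$. Taking it to be zero outside $m\Z$, it equals $1,\ \alpha,\ \beta,\ \beta,\ \alpha\beta,\ \alpha\beta$ on the classes $0,\ 6,\ 4,\ 8,\ 2,\ 10$ respectively. These weights add up to $(1+\alpha)(1+2\beta)$. We obtain the three stated proportions, with error at most $4\delta/(1-3\delta)\leq5\delta$.

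The statement about the traces $0$ and $12d$ follows from Theorem~\ref{thm:main}(b), since $Q(0)=Q(12d)=3d^2/(2p-2)$. Finally, $\sigma\to\infty$ as $p\to\infty$. On each residue class, the distribution function of $(t-6d)/\sigma$ is then a Riemann sum converging to that of the standard normal law.
\end{proof}

For $p\geq11$ we have $5\delta<0.006$ and $2\beta/(1+2\beta)<0.474$. This justifies the claim in the introduction that the unconditional cases cover fewer than half of the isogenies.

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Since $g\leq(p+1)/12$, the hypothesis gives $d\geq2g+1$. By parts (a) and (c) of Theorem~\ref{thm:main}, infinitely many points of degree $d$ have signature $\eps_t$ up to order. Only finitely many points of $X$ lie over each $j$-invariant, and only finitely many CM $j$-invariants have degree at most $d$. This gives the first assertion.

If $p\equiv11\Mod{12}$, then $m=2$, and the trace of every $d$-tuple is allowed. By the prime number theorem in arithmetic progressions, the largest such prime $p\leq6d-7$ is $(6-o(1))d$.
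\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no_curve}]
Suppose that $Y\to X$ has the stated property. If some component of $Y$ has degree $1$ over $X$, then every point lifts. This is impossible, because at least two traces occur. It therefore suffices to show that the points lifting to an irreducible $Y'$ of degree at least $2$ have density zero, for this contradicts Theorem~\ref{thm:main}.

Fix $\cL\in\cR_d$. The linear system $|\cL_\Q|\cong\PP^{n-1}$ has no base points, so its universal divisor $\mathcal D$ is a projective bundle over $X$. Hence $\mathcal D\times_XY'$ is irreducible. By Hilbert's irreducibility theorem, its fibre over a rational point $x$ of $|\cL_\Q|$ is a single closed point of degree $d\deg(Y'/X)$, unless $x$ lies in a thin set. Outside that thin set, $x$ does not lift to $Y'(\Q(x))$.

A thin set contains $o(B^n)$ points of height at most $B$ \cite[\S 3.4]{Ser92}. We conclude by summing over $\cL$, using the dominated convergence established in the proof of Proposition~\ref{prop:count}.
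\end{proof}

In genus zero, the exponent $Q(t)$ can be checked without Arakelov theory.

\begin{example}[$p=5$]
The function $y=u^{1/4}=5^3(\eta(5\tau)/\eta(\tau))^6$ is a coordinate on $X_0(5)$. It has order $0$ along $C_0$ and order $3$ along $C_{12}$. Let $f=\sum_{i=0}^d c_iy^i\in\Z[y]$ be the primitive minimal polynomial of a point of degree $d$, and put $k=\min_i(v_5(c_i)+3i)$. Then $\Tr\eps=4k$, and the height of the point is $5^{-k/2}$ times a fixed Euclidean norm of $f$.

The polynomials with $\min_i(v_5(c_i)+3i)\geq k$ form a sublattice of $\Z^{d+1}$ of index $5^{\nu(k)}$, where
\[
\nu(k)=\sum_{i\geq0}\max(0,k-3i)=\frac{k^2}6+\frac k2+\frac13\,[3\nmid k].
\]
Apart from the factor $\rho(4k)$, the number of points of trace $4k$ and bounded height is therefore asymptotically proportional to $5^{(d+1)k/2-\nu(k)}$. The exponent is
\[
\frac{3d^2}8-\frac{(4k-6d)^2}{96}-\frac13\,[3\nmid k]=\frac{3d^2}8-Q(4k),
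\]
in agreement with Theorem~\ref{thm:main}.
\end{example}

\end{document}
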